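\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bT{\mathbb{T}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cE{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Uniqueness and non-explosion for higher order stochastic PDE]
{Sharp conditions for uniqueness and non-explosion of higher order stochastic PDE driven by space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

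\subjclass[2020]{60H15, 35R60, 35K25, 35A02, 35B44}
\keywords{Higher order stochastic partial differential equations, Pathwise uniqueness, Yamada-Watanabe theorem, Explosion, Time-dependent operators}

\begin{abstract}
The stochastic heat equation with space-time white noise has pathwise unique solutions if the noise coefficient is $3/4$-H\"older continuous, and its nonnegative solutions do not explode if the coefficient grows like $|u|^{3/2}$. We prove that neither theorem has an analogue, with any exponent other than $1$, for equations of order $2m\ge4$ in dimension $d<2m$. Pathwise uniqueness holds for all coefficients with modulus of continuity $r|\log r|^b$ if and only if $b\le\frac12-\frac d{4m}$. The same inequality is necessary and sufficient for non-explosion under the growth bound $|u|\log^b|u|$. The operator may be merely measurable in time.
\end{abstract}

\maketitle

\section{Introduction}

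By the classical theorem of Yamada and Watanabe \cite{YW}, the scalar equation $dX=\sigma(t,X)\,dB$ has pathwise unique solutions when $\sigma$ is $1/2$-H\"older continuous in $X$. The Lipschitz condition is also far from necessary for the one-dimensional stochastic heat equation
\begin{equation}\label{she}
du=u_{xx}\,dt+\sigma(t,u)\,dW,
\end{equation}
where $W$ is a space-time white noise. Mytnik and Perkins \cite{MP} proved pathwise uniqueness, allowing a Lipschitz drift, for H\"older exponents above $3/4$. Mueller \cite{Mu91} proved that nonnegative solutions with $\sigma=u^\kappa$ do not explode for $1\le\kappa<3/2$. Both exponents are optimal.

This article concerns the same two questions for
\begin{equation}\label{main}
du=\big(A(t)u+f(u)\big)dt+\sigma(t,u)\,dW,\qquad
A(t)=(-1)^{m-1}\!\!\sum_{|\alpha|=|\beta|=m}\!\!a^{\alpha\beta}(t)D^{\alpha+\beta},
\end{equation}
on the torus $\bT^d$. Here $f$ is Lipschitz, and $d<2m$, which is the range in which solutions are functions. I.~Kim, K.-H.~Kim and S.~Lim \cite{KKL} established the parabolic Littlewood-Paley inequality for such operators with measurable coefficients, as a basis for an $L_p$-theory in the sense of Krylov \cite{Kr99}. A theory of this kind handles Lipschitz nonlinearities, and we ask how much further well-posedness extends.

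A higher order operator smooths more, so one may expect a wider range than for \eqref{she}. Scaling suggests replacing $3/4$ and $3/2$ by $\frac12+\frac d{4m}$ and $\frac12+\frac md$, that is, by $5/8$ and $5/2$ for $A=-\partial_x^4$. We show that this is wrong for every operator in \eqref{main} with $m\ge2$. Both exponents equal $1$, and only a logarithmic margin remains. Its exact size is given by
\begin{equation}\label{H}
H:=\frac12-\frac d{4m}.
\end{equation}
The modulus $r|\log r|^b$ guarantees uniqueness, and the growth $|u|\log^b|u|$ excludes explosion, precisely when $b\le H$. For example, there is a bounded function $\sigma$, H\"older continuous of every order less than $1$, such that
$$
du=(-u_{xxxx}+1)\,dt+\sigma(u)\,dW,\qquad u(0)=0,
$$
has two solutions which are driven by the same noise and almost surely separate immediately.

\vspace{2mm}

We recall some related results. The $L_p$-theory of higher order stochastic equations was developed in \cite{NVW,KKL,PV}; for white noise see \cite{CW,CK}. For \eqref{she}, Mueller, Mytnik and Perkins \cite{MMP} disproved uniqueness below $3/4$, and Li, Xiong and Yang \cite{LXY} recently proved it at $3/4$. Nonuniqueness among nonnegative solutions with $\sigma=\sqrt u$ is shown in \cite{SBM}. Explosion above $3/2$ is due to Mueller \cite{Mu00}, and non-explosion at $3/2$ to Salins \cite{Sa}; see also \cite[Section 8]{Kr99}. The proofs in \cite{LXY,Mu91,Sa} use an $L_1$ bound which comes from the positivity of the heat kernel. Logarithmic sufficient conditions, which need no positivity, are familiar from \cite{FZ,DKZ}, and we claim no new idea for the sufficiency of $b\le H$. Our contribution is its necessity. We know of no earlier counterexample of either kind for \eqref{main} with $m\ge2$.

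\vspace{2mm}

Our approach has three steps. First, the kernel of $A(t)$ changes sign, so a short pulse of linear noise multiplies the $L_1$ norm of the difference of two solutions by a constant larger than $1$. A sequence of pulses on decreasing length scales makes this norm large. The gain is stored in fine oscillations, which the operator would erase. In the second step a stronger noise with a bounded coefficient converts the $L_1$ norm into a large and nearly deterministic quadratic variation. This produces a nearly Gaussian field on the original length scale, much larger than the initial difference. Finally, we repeat this amplification infinitely often in finite time, and use the spatial extent of the solution to repair occasional failures.

Several ingredients have older relatives. The first step is a signed version of a multiplicative cascade \cite{KP}, and reflects the infinite variation of the path measure of a higher order heat equation \cite{Ho}. Accumulating ever faster oscillations in time is the scheme of Colombini, De Giorgi and Spagnolo \cite{CDS}. The repair argument is an elementary form of the block construction for particle systems \cite{Du}.

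\vspace{2mm}

We close with notation. Put $\gamma=2m$, so that $2H-1=-d/\gamma$. We write $\bT^d_L=(\bR/L\bZ)^d$ and $\bT^d=\bT^d_1$. On a torus, $|x-y|$ is the distance and $B_r(x)$ is the open ball. The measure of a set $B$ is $|B|$, its indicator is $1_B$, and $\|\cdot\|_r$ is the norm of $L_r(\Omega)$. We set $\sgn0=1$. Positive constants $C,c$ may change from line to line. Stochastic integrals are those of Walsh \cite{Wa}.

\section{Main results}

The following assumption is in force throughout.

\begin{assumption}\label{asA}
We have $1\le d<2m$. The coefficients $a^{\alpha\beta}(t)$ are real, nonrandom and measurable, and for some $\nu>0$
$$
|a^{\alpha\beta}(t)|\le\nu^{-1},\qquad
a(t,\xi):=\sum_{|\alpha|=|\beta|=m}a^{\alpha\beta}(t)\xi^{\alpha+\beta}\ge\nu|\xi|^{2m}.
$$
\end{assumption}

Let $p(t,s,x)$ be the fundamental solution of $\partial_t-A(t)$ on the torus, and let $P_{t,s}$ be convolution with it. For a predictable field $h$ put
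$$
\cI h(t,x)=\int_0^t\!\!\int p(t,s,x-y)h(s,y)\,W(ds,dy).
$$
Initial data are nonrandom and continuous, and $\sigma$ is a nonrandom Borel function. A \emph{solution} of \eqref{main} is a continuous adapted real field, on a filtered probability space carrying a white noise $W$, such that
$$
u(t)=P_{t,0}u(0)+\int_0^tP_{t,s}f(u(s))\,ds+\cI\big(\sigma(\cdot,u)\big)(t).
$$
\emph{Pathwise uniqueness} means that two solutions on the same filtered space, with the same noise and initial data, coincide.

For $b\ge0$ let $\rho_b(r)=r\log^b(e+1/r)$ and $\rho_b(0)=0$. This function is increasing if $b\le1$. We consider two conditions on $\sigma$.

\vspace{1mm}
\noindent $(U_b)$\quad $|\sigma(t,0)|\le C$ and $|\sigma(t,z)-\sigma(t,z')|\le C\rho_b(|z-z'|)$.

\vspace{1mm}
\noindent $(G_b)$\quad $|\sigma(t,z)|\le C(1+|z|)\log^b(e+|z|)$, and $\sigma$ is locally Lipschitz in $z$, uniformly in $t$.

\vspace{1mm}
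Under $(G_b)$ there is a unique solution up to the time at which its supremum norm becomes unbounded. Our main result is the following theorem, proved in Sections \ref{sec4} and \ref{sec5}.

\begin{thm}\label{thm1}
Let $m\ge2$ and $b>H$.

(i) There is a compactly supported function $\sigma=\sigma(z)$ satisfying $(U_b)$ for which
$$
du=(A(t)u+1)\,dt+\sigma(u)\,dW,\qquad u(0)=0,
$$
has two solutions $u,v$ with the same noise such that, almost surely, $u(2^{-j})\ne v(2^{-j})$ for all large $j$.

(ii) There is a bounded $\sigma=\sigma(t,z)$ satisfying $(U_b)$ and $\sigma(t,0)=0$ for which \eqref{main}, with $f=0$ and $u(0)=0$, has a solution which is almost surely not identically zero. Thus uniqueness in law fails as well.

(iii) For every $\varepsilon>0$ there is $\sigma=\sigma(t,z)$ satisfying $(G_b)$ and $\sigma(t,0)=0$ for which the solution of \eqref{main}, with $f=0$ and $u(0)=1$, exists on $[0,1)$ and satisfies
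$$
\bP\Big(\limsup_{t\uparrow1}\sup_x|u(t,x)|=\infty\Big)\ge1-\varepsilon.
$$
In each case $\sigma$ depends on the operator only through $d,m,\nu$.
\end{thm}

The converse is proved in Section \ref{sec6}.

\begin{thm}\label{thm2}
Let $f$ be Lipschitz. Under $(U_H)$, pathwise uniqueness holds for \eqref{main}. Under $(G_H)$, the solution almost surely does not explode.
\end{thm}

\begin{corollary}
Let $m\ge2$ and $b\ge0$, and fix any operator satisfying Assumption \ref{asA}. The following are equivalent.

(a) Pathwise uniqueness holds for \eqref{main} whenever $f$ is Lipschitz and $\sigma$ satisfies $(U_b)$.

(b) Solutions do not explode whenever $f$ is Lipschitz and $\sigma$ satisfies $(G_b)$.

(c) $b\le\frac12-\frac d{4m}$.

In particular, no H\"older exponent less than $1$ guarantees uniqueness, and no growth exponent greater than $1$ excludes explosion.
\end{corollary}

\begin{proof}
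Combine the two theorems. For the last sentence, note that a bounded function satisfying $(U_b)$ is H\"older continuous in $z$ of every order less than $1$, and that $(G_b)$ implies $|\sigma|\le C_\kappa(1+|z|)^\kappa$ for every $\kappa>1$.
\end{proof}

\begin{remark}
The coefficients in Theorem \ref{thm1} are built for the purpose. We do not decide what happens for the particular choice $\sigma=|u|^\kappa$. Nor do we show that the drift can be dropped in (i), or the dependence on $t$ in (iii). The proof uses the exponential decay of $p$ and does not cover non-local operators.
\end{remark}

\section{Some preliminary estimates}

In this section and the next we work on $\bT^d_L$ with $L\ge1$. No constant depends on $L$, and constants depend on the operator only through $d,m,\nu$. If $u$ solves \eqref{main} with $f=0$, then $a^{-1}u(t_0+r^\gamma t,rx)$ solves an equation of the same form on $\bT^d_{L/r}$, with the same $\nu$ and with the coefficient
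\begin{equation}\label{scaling}
a^{-1}r^{\gamma H}\sigma(t_0+r^\gamma t,az).
\end{equation}
Accordingly, we call $|I|^{-H}1_I(t)$ the \emph{pulse} on the time interval $I$. A \emph{sum of $n$ pulses} always has $n\ge1$ and disjoint intervals.

\begin{lemma}\label{kernel}
(i) For $0<t-s\le2$ and $j\ge0$,
\begin{equation}\label{pbound}
|D_x^jp(t,s,x)|\le C_j(t-s)^{-(d+j)/\gamma}\exp\big(-4|x|/(t-s)^{1/\gamma}\big).
\end{equation}

(ii) There is $c_0\in(0,1)$ such that $p(1,s,x)\ge c_0$ for $0\le s\le1/2$ and $|x|\le2c_0$.

(iii) Let $r\ge2$, $|I|=\ell^\gamma\le1$ and $\|h(t,x)\|_r\le|I|^{-H}1_I(t)$. Then $\|\cI h(t,x)\|_r\le C_r$ and
$$
\|\cI h(t,x)-\cI h(t',x')\|_r\le C_r\big(|t-t'|/\ell^\gamma+|x-x'|/\ell\big)^{H/2}.
$$
\end{lemma}

\begin{proof}
On $\bR^d$ the kernel is a dilation, by the factor $(t-s)^{1/\gamma}$, of the inverse Fourier transform $\Phi$ of $e^{-\bar a}$, where $\bar a$ is the average of $a(\cdot,\xi)$ over $[s,t]$. For $|\xi'|\le5$ we have $\Re\,\bar a(\xi+i\xi')\ge\frac\nu2|\xi|^\gamma-C$. Shifting the contour gives $|D^j\Phi(x)|\le C_je^{-5|x|}$, and periodization gives (i). The Fourier coefficients of $p$ are positive, and those with $|\xi|\le1$ give $p(1,s,0)\ge c$. So (ii) follows from the gradient bound.

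In (iii) we may take $\ell=1$ by scaling. Let $\epsilon=|t-t'|+|x-x'|\le1$, and set $p(t,s,\cdot)=0$ for $s\ge t$. By Parseval's identity,
$$
\int_I\!\int|p(t,s,x-y)-p(t',s,x'-y)|^2dyds
\le\frac C{L^d}\sum_{\xi\in\frac{2\pi}L\bZ^d}\frac{\min\{1,\epsilon(1+|\xi|^\gamma)\}}{1+|\xi|^\gamma}\le C\epsilon^H,
$$
because $\gamma(1-H)>d$. Similarly $\int_I\int p^2\le C$. The Burkholder-Davis-Gundy and Minkowski inequalities complete the proof.
\end{proof}

An \emph{$\ell$-weight} is a positive function $\chi$ with $\chi(x)\le e^{|x-y|/\ell}\chi(y)$ for all $x,y$. For such $\chi$ and $0<t-s\le\ell^\gamma\le1$, \eqref{pbound} gives
\begin{equation}\label{weight}
\int|p(t,s,x-y)|\frac{\chi(x)}{\chi(y)}\,dy\le C,\qquad
\int p(t,s,x-y)^2\frac{\chi(x)^2}{\chi(y)^2}\,dy\le C(t-s)^{2H-1}.
\end{equation}
Put $[Y]_{r,\chi}=\sup_{t,x}\chi(x)\|Y(t,x)\|_r$, where $t$ runs over the time interval under consideration.

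\begin{lemma}\label{gron}
Let $\lambda$ be a sum of $n$ pulses.

(i) If $\psi\ge0$ is bounded on $[0,t_1]$ and $\psi(t)\le\psi_0+C_1\int_0^t(t-s)^{2H-1}\lambda(s)^2\psi(s)\,ds$ there, then $\psi\le C^n\psi_0$ with $C=C(C_1,H)$.

(ii) Let $t_1\le\ell^\gamma\le1$ and $r\ge2$, and let $\chi$ be an $\ell$-weight. If $Y=F+\cI h$ on $[0,t_1]$, where $|h|\le\lambda|Y|$ and $[Y]_{r,\chi}<\infty$, then $[Y]_{r,\chi}\le C_r^n[F]_{r,\chi}$.
\end{lemma}

\begin{proof}
Divide the interval of each pulse into $n_1$ equal pieces, where $C_1n_1^{-2H}\le H$. For every $t$, the integral of $C_1(t-s)^{2H-1}\lambda(s)^21_{s<t}$ over one piece is at most $1/2$. If $\psi_i$ is the supremum of $\psi$ on the $i$th piece, then $\psi_i\le\psi_0+\frac12(\psi_1+\dots+\psi_i)$. Hence $\psi_i\le2^i\psi_0$, and (i) follows. By the Burkholder-Davis-Gundy inequality and \eqref{weight}, part (i) applies to $\psi(t)=\sup_x\chi(x)^2\|Y(t,x)\|_r^2$ with $\psi_0=2[F]_{r,\chi}^2$. This proves (ii).
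\end{proof}

\begin{corollary}\label{local}
Let $\lambda$ be a sum of $n$ pulses, let $\sigma(\cdot,0)$ be bounded, and let $\sigma(t,\cdot)$ be $\lambda(t)$-Lipschitz. Let $u$ solve \eqref{main} with $f=0$ on $[0,t_1]$, where $t_1\le\ell^\gamma\le1$. For $B=B_R(y)$, let $u^B$ solve the same problem with $1_B(x)\sigma$ in place of $\sigma$. Then
$$
\|u(t,y)-u^B(t,y)\|_2\le C^ne^{-R/\ell}\sup_{s,x}\|\sigma(s,u(s,x))\|_2.
$$
The field $u^B$ is a function of the noise in $B$, so disjoint balls give independent fields.
\end{corollary}

\begin{proof}
Apply Lemma \ref{gron}(ii) to $Y=u-u^B$, $F=\cI(1_{B^c}\sigma(\cdot,u))$ and $\chi(x)=e^{\dist(x,B^c)/\ell}$. Since $\chi=1$ on $B^c$, \eqref{weight} gives the required bound on $F$.
\end{proof}

The next lemma is the only place where $m\ge2$ is needed. We assume $m\ge2$ from here until the end of Section \ref{sec5}.

\begin{lemma}\label{sign}
There are $\mu_0>1$ and $L_0\ge1$ such that, for $L\ge L_0$, the solution of $\zeta=1+\cI(1_{[0,1]}\zeta)$ satisfies $\bE|\zeta(2,x)|\ge\mu_0$.
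\end{lemma}

\begin{proof}
We may take $x=0$. Let $\Phi$ be the kernel on $\bR^d$ for the interval $[1,2]$. It is even, and its Fourier transform is $1+O(|\xi|^4)$. So $\int\Phi=1$ and $\int|y|^2\Phi\,dy=0$, which forces $\Phi<0$ on an open set. Hence $\int\Phi e^\varphi\,dy<-3$ for some $\varphi\in C_0^\infty(\bR^d)$. The kernel $\Phi$ depends continuously on $\bar a$, which lies in a compact set of polynomials. Therefore $\varphi$ can be taken from a finite list depending only on $d,m,\nu$. For large $L$ we get $(P_{2,1}e^\varphi)(0)\le-2$ on $\bT^d_L$.

For $\tau\in(0,1)$ put $h(t,y)=\tau^{-1}1_{[1-\tau,1]}(t)\varphi(y)$ and $\cE=\exp(\iint h\,dW-\frac12\iint h^2)$. By Girsanov's theorem, $z=\bE[\cE\zeta]$ is the mild solution of $z_t=Az+hz$, $z(0)=1$. On $[0,1]$ the function $\exp(\int_0^th\,ds)$ solves this equation with an error bounded by $C1_{[1-\tau,1]}$. Since $\int\sup_y|h|\,dt\le C$, Gronwall's inequality gives $|z(1)-e^\varphi|\le C\tau$. Fix $\tau$ so small that $z(2,0)\le-1$. Writing $\zeta$ for $\zeta(2,0)$, we obtain
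$$
1\le\bE[\cE\zeta^-]\le(\bE\zeta^-)^{1/2}(\bE\zeta^2)^{1/4}(\bE\cE^4)^{1/4}\le C(\bE\zeta^-)^{1/2}.
$$
Since $\bE|\zeta|=1+2\bE\zeta^-$, the lemma follows.
\end{proof}

We now iterate this gain. For $0<\theta\le1/16$, $0<\ell_0\le1/L_0$ and $j\ge1$, set
\begin{equation}\label{times}
\ell_j=\theta^j\ell_0,\quad s_0=0,\quad s_j'=s_{j-1}+\ell_j^\gamma,\quad s_j=s_j'+\ell_j^\gamma,\quad I_j=[s_{j-1},s_j').
\end{equation}
Note that $s_j\le\ell_0^\gamma/4$. Put $\mu=(1+\mu_0)/2$.

\begin{lemma}\label{cascade}
There is $\theta=\theta(d,m,\nu)$ with the following property. If $\lambda$ is the sum of the pulses on $I_1,\dots,I_J$ and $Z=1+\cI(\lambda Z)$, then $\bE|Z(s_J,x)|\ge\mu^J$.
\end{lemma}

\begin{proof}
The numbers $e_j=\bE|Z(s_j,x)|$ and $e_j'=\bE|Z(s_j',x)|$ do not depend on $x$. We have $e_0=1$, and we put $e_0'=0$. Fix $j$ and $x$, write $\phi=Z(s_{j-1})$, and let
$$
\Delta_j=\sup_ye^{-|y-x|/(2\ell_j)}|\phi(y)-\phi(x)|.
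$$
Then $\Delta_1=0$. For $j\ge2$ we have $\phi=P_{s_{j-1},s_{j-1}'}Z(s_{j-1}')$, so \eqref{pbound} gives
$$
|\phi(y)-\phi(x)|\le C\frac{|y-x|}{\ell_{j-1}}e^{4|y-x|/\ell_{j-1}}
\int\ell_{j-1}^{-d}e^{-4|x-y'|/\ell_{j-1}}|Z(s_{j-1}',y')|\,dy'.
$$
Thus $\bE\Delta_j\le C\theta e_{j-1}'$, with $C$ independent of $\theta$.

Let $\zeta$ solve the equation of $Z$ with $\zeta(s_{j-1})=1$. It is independent of $\phi$. By scaling and Lemma \ref{sign}, $\bE|\zeta(s_j,x)|\ge\mu_0$, while $\bE|\zeta(s_j',x)|\le C$. Condition on $\cF_{s_{j-1}}$ and apply Lemma \ref{gron}(ii), with $n=1$, to $Z-\phi(x)\zeta$. This gives $\bE|Z(t,x)-\phi(x)\zeta(t,x)|\le C\bE\Delta_j$ on $[s_{j-1},s_j]$. Hence
$$
e_j\ge\mu_0e_{j-1}-C_1\theta e_{j-1}',\qquad e_j'\le C_1e_{j-1}+C_1\theta e_{j-1}'.
$$
Choose $\theta$ so that $2C_1^2\theta\le\min(\mu_0-\mu,C_1)$. By induction, $e_j\ge\mu e_{j-1}$ and $e_j'\le2C_1e_j$.
\end{proof}

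\section{Amplification over one period}\label{sec4}

We fix $\theta$ from Lemma \ref{cascade}. For a large number $N$ put
$$
T=\lceil N^\delta\rceil,\quad J=\Big\lceil\frac{\log N}{\log\mu}\Big\rceil,\quad
\ell_0=N^{-K},\quad\ell=N^{-2K},\quad S=\ell^{-d},\quad U=S\ell_0^{d/4}.
$$
The constants are chosen in the following order. Finitely many powers $T^{C(d,m)}$ occur below, and we take $\delta=\delta(d,m)>0$ so small that each is $o(N^{1/40})$. Finitely many constants $C=C(d,m,\nu)$, including $1/\theta$, are raised to the power $J$. We take $K=K(d,m,\nu)$ so large that each of them satisfies
\begin{equation}\label{K}
N^2C^J\le\ell_0^{-1/8}
\end{equation}
for large $N$. Finally, we fix an integer $k\ge\gamma+2Kd/\delta$, so that $U\le T^k$.

With the notation \eqref{times}, define
$$
t_*=s_J-2T\ell^\gamma,\qquad I_*=[t_*,t_*+T\ell^\gamma),\qquad
\lambda=\sum_{j=1}^J\ell_j^{-\gamma H}1_{I_j}+\ell^{-\gamma H}1_{I_*}.
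$$
By \eqref{K}, $t_*-s_J'\ge\ell_J^\gamma/2$. We call $I_1,\dots,I_J,I_*$ the \emph{active intervals}. The function $\lambda$ is a sum of $J+T\le2T$ pulses, and
\begin{equation}\label{lam}
\lambda\le N^{2K\gamma H},\qquad\int_0^1\lambda^2dt\le C\ell_0^d,\qquad\lambda^2\ell^\gamma=\ell^d\ \text{ on }I_*.
\end{equation}

Let $u,v$ solve \eqref{main} with $f=0$ on $[0,1]\times\bT^d_L$, with the same noise. Put
$$
w=u-v,\qquad w_0=w(0),\qquad g=\sigma(t,u)-\sigma(t,v).
$$
Part (iii) of the next assumption says that $|g|$ is close to $\lambda|w|$ on average over time, provided that $|w|$ is small compared with $S$.

\begin{assumption}\label{asS}
(i) The initial data are nonrandom, with $C^k$ norms at most $U$.

(ii) $|\sigma(t,z)|\le\lambda(t)S$ and $|\sigma(t,z)-\sigma(t,z')|\le\lambda(t)|z-z'|$.

(iii) For every subinterval $I$ of an active interval and all $|z|,|z'|\le S^2$,
\begin{equation}\label{defect}
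\int_I\big(\lambda^2|z-z'|^2-|\sigma(t,z)-\sigma(t,z')|^2\big)dt\le\frac{|z-z'|^3}S\int_I\lambda^2dt+e^{-N}.
\end{equation}
If $\sigma(t,0)\equiv0$ and $v\equiv0$, we require \eqref{defect} only for $z'=0$.
\end{assumption}

Fix $M\ge1$ and suppose that $1\le L\le N^M$. The constants $\delta,K,k$ do not depend on $M$. We call a quantity \emph{negligible} if it is $O(N^{-r})$ for every $r$, uniformly in $L$, $A$, $\sigma$, the initial data and the points involved. We call it \emph{polynomially bounded} if it is $O(N^r)$ for some $r$, with the same uniformity.

\begin{prop}\label{period}
Let Assumption \ref{asS} hold.

(i) There is $C_0=C_0(d,m,\nu)\ge1$ such that, outside an event of negligible probability, $|u|,|v|\le S^2$ on $[0,1]\times\bT^d_L$ and the $C^k$ norms of $u(1),v(1)$ are at most $C_0U$.

(ii) Let $x_1,\dots,x_n$ have mutual distances greater than $2T^2$. Suppose that each lies within distance $c_0$ of a point where $|w_0|\ge1$. Then, for $N\ge N_0(n,M,d,m,\nu)$,
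$$
\bP\big(|w(1,x_i)|\le N^{1/4}\text{ for all }i\big)\le2N^{-n/20}.
$$
\end{prop}

The proof needs three lemmas, in which $N$ is large. Put $\eta=H/4$.

\begin{lemma}\label{regular}
There is an event $\Omega_N$, whose complement has negligible probability, on which the following hold.

(a) The $C^k$ norms of $u(1)$ and $v(1)$ are at most $C_0U$.

(b) On $[0,1]\times\bT^d_L$, both $Y=u$ and $Y=v$ satisfy
$$
|Y|\le ST^2,\qquad|Y(t,x)-Y(t',x')|\le ST^2\big(|t-t'|/\ell^\gamma+|x-x'|/\ell\big)^\eta.
$$

(c) Let $I$ be a subinterval of an active interval, and let $\phi\ge0$ satisfy $\|\phi\|_{C^\eta(I)}\le e^{\sqrt N}$. Then for every $x$,
\begin{equation}\label{average}
\int_I\phi\,(\lambda^2w^2-g^2)(t,x)\,dt\le\frac1S\int_I\phi\,\lambda^2|w(t,x)|^3dt+e^{-\sqrt N}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|P_{1,0}u(0)\|_{C^k}\le CU$. There is no noise after time $1/2$. By \eqref{pbound} and \eqref{lam}, the spatial derivatives of $\cI(\sigma(\cdot,u))(1)$ up to order $k+1$ therefore have $L_r(\Omega)$ norms at most $C_rS\ell_0^{d/2}=C_rU\ell_0^{d/4}$. The same holds for $v$. Sobolev's and Chebyshev's inequalities, with $r$ arbitrarily large, give (a).

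For (b), the deterministic part is bounded and Lipschitz in $(t,x)$, with constant $CU$. Apply Lemma \ref{kernel}(iii) to each pulse and add the results. The stochastic part then satisfies the inequalities of (b) in $L_r(\Omega)$, with constant $C_rST$ and exponent $2\eta$. Now use Kolmogorov's criterion on each of the polynomially many cylinders of duration $\ell^\gamma$ and radius $\ell$ needed to cover $[0,1]\times\bT^d_L$. The spare factor $T$ makes the exceptional probability negligible.

For (c), divide $I$ into at most $e^{N/2}+1$ intervals of length at most $e^{-N/2}$. On each of them freeze $\phi$, $u(\cdot,x)$ and $v(\cdot,x)$, and apply \eqref{defect}. By (b) and Assumption \ref{asS}(ii), the total error is at most $N^Ce^{\sqrt N}e^{-\eta N/2}$.
\end{proof}

This proves Proposition \ref{period}(i). From now on we fix $x_0$ with $|w_0(x_0)|\ge1$ and consider the martingales
$$
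X_t^y=(P_{s_J,t}w(t))(y),\qquad d\langle X^y\rangle_t=\int p(s_J,t,y-x)^2g(t,x)^2dx\,dt,\qquad t<s_J.
$$

\begin{lemma}\label{mass}
There is a nonrandom ball $B\subset B_{1/T}(x_0)$ of radius $c/T$ such that, with probability at least $1-C/N$,
\begin{equation}\label{masseq}
\int_B|X_{t_*}^y|\,dy\ge\frac{N|B|}8\qquad\text{and}\qquad\sup_{B_1(x_0)}|w(t_*)|<\frac S4.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\ge1$ be the supremum of $|w_0|$ on $B_{1/T}(x_0)$. On this ball the interpolation inequality gives $|\nabla w_0|\le CT(z+T^{-k}U)\le CTz$. So there is a ball $B$ of radius $c/T$, whose double lies in $B_{1/T}(x_0)$, on which $|w_0|\ge z/2$.

The noise $d\tilde W=\sgn(g)\sgn(w)\,dW$ is again white. Let $\tilde\cI$ be the corresponding convolution. With $h=\sgn(w)(\lambda|w|-|g|)$ we have
$$
w=P_{t,0}w_0+\tilde\cI(\lambda w)-\tilde\cI h,\qquad h^2\le\lambda^2w^2-g^2.
$$
Let $Z$ be the field of Lemma \ref{cascade}, driven by $\tilde W$. We compare $w$ with $Z$ on $[0,s_J']$. Fix $y\in B$ and put $\chi(x)=e^{-|x-y|/\ell_0}$. This weight is negligible outside $B_{1/T}(x_0)$, so
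$$
\sup\chi|w_0|\le z,\qquad\sup\chi|w_0-w_0(y)|\le CT\ell_0z.
$$
Lemma \ref{gron}(ii), used with the weights $1$ and $\chi$, yields
\begin{equation}\label{w8}
\|w(t,x)\|_8\le C^J\min\{U,z/\chi(x)\}.
\end{equation}
In particular $\bE|w|^3\le C^JUz^2\chi^{-2}$. We claim that
\begin{equation}\label{hsmall}
[\tilde\cI h]_{2,\chi}^2\le C^Jz^2U/S.
\end{equation}
Indeed, $\bE|\tilde\cI h(t,x)|^2\le\bE\iint p(t,s,x-x')^2(\lambda^2w^2-g^2)\,dx'ds$. By \eqref{w8}, the contributions of $\Omega_N^c$ and of the times $s>t-\exp(-N^{1/4})$ are negligible. On the rest, apply \eqref{average} on each $I_j$ with $\phi(s)=p(t,s,x-x')^2$. This is allowed, because $\partial_sp=-A(s)p$ and \eqref{pbound} bound its Lipschitz norm by $\exp(CN^{1/4})$. Then \eqref{weight} gives \eqref{hsmall}.

Apply Lemma \ref{gron}(ii) to $w-w_0(y)Z$, and then apply $P_{s_J,s_J'}$. By \eqref{K} we obtain
\begin{equation}\label{compare}
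\|X_{t_*}^y-w_0(y)Z(s_J,y)\|_2\le C^Jz\big(CT\ell_0+\ell_0^{d/8}\big)\le z.
\end{equation}

The average of $|Z(s_J)|$ over $B$ has mean at least $\mu^J\ge N$, and $\bE Z^2\le C^J$. By Corollary \ref{local} with $R=T\ell_0$, the covariance of $|Z(s_J,y)|$ and $|Z(s_J,y')|$ is negligible when $|y-y'|>2T\ell_0$. So, up to a negligible term and a constant factor, the variance of the average is at most $C^J(T^2\ell_0)^d\le1$. Hence the average is at least $N/2$ with probability $1-O(N^{-2})$. By \eqref{compare}, the average over $B$ of $|X_{t_*}^y-w_0(y)Z(s_J,y)|$ exceeds $zN/8$ with probability at most $8/N$. This gives the first part of \eqref{masseq}.

Finally, $w(t_*)=P_{t_*,s_J'}w(s_J')$. By \eqref{pbound}, Jensen's inequality, \eqref{w8} and \eqref{K},
$$
\bE\sup_{B_1(x_0)}|w(t_*)|^8\le C\ell_J^{-d}\int e^{-|x-x_0|}\bE|w(s_J',x)|^8dx\le C^J\ell_0^{-d}U^8\le N^{-2}S^8.
$$
This gives the second part.
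\end{proof}

Let $\bP_*$, $\bE_*$ and $\Var_*$ refer to conditioning on $\cF_{t_*}$. Let $\Omega_*\in\cF_{t_*}$ be the event on which \eqref{masseq} holds and $\bP_*(\Omega_N^c)\le\bP(\Omega_N^c)^{1/2}$. Then $\bP(\Omega_*)\ge1-C/N$. The next lemma converts the $L_1$ norm into quadratic variation.

\begin{lemma}\label{convert}
On $\Omega_*$ we have $\ \bE_*\int_{I_*}\int_{B_{c_0}(x_0)}g^2\,dxdt\ge N^{19/20}$.
\end{lemma}

\begin{proof}
Put $R=T^{(1-H)/d}\ell$. For $y\in B$, let $E_y$ be the event that $|w|$ takes the value $S/4$ on the closure of $I_*\times B_R(y)$. We first show that
\begin{equation}\label{reach}
\bP_*(E_y)\ge c|X_{t_*}^y|/S\qquad\text{if }|X_{t_*}^y|\ge1.
\end{equation}
Write $X=X^y$ and $x_*=X_{t_*}$. Changing the sign if necessary, assume $x_*\ge1$. Let $\tau$ be the first time after $t_*$ at which $X_t=x_*/2$ or $\sup_{B_R(y)}|w(t)|=S/4$, or the right endpoint of $I_*$ if that comes earlier. Let $F$ be the event that neither equality holds at time $\tau$.

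For $t\in I_*$ we have $R/(s_J-t)^{1/\gamma}\ge cT^{H/d}$. So on $\Omega_N$, by \eqref{pbound},
\begin{equation}\label{trunc}
X_t=\int_{B_R(y)}p(s_J,t,y-x)w(t,x)\,dx+\text{a negligible term}.
\end{equation}
In particular $X_\tau\le CS$ on $\Omega_N$. On $F\cap\Omega_N$ we have $X_t\ge1/2$ throughout $I_*$, and \eqref{trunc} and the Cauchy-Schwarz inequality give
$$
X_t^2\le CR^d\int_{B_R(y)}p(s_J,t,y-x)^2w(t,x)^2dx.
$$
On this event, $\phi(t)=p(s_J,t,y-x)^2/X_t^2$ has a polynomially bounded $C^\eta(I_*)$ norm, since $s_J-t\ge T\ell^\gamma$. Also $|w|\le S/4$ on $I_*\times B_R(y)$. So \eqref{average} shows that $Q_t:=\int_{t_*}^tX^{-2}d\langle X\rangle$ satisfies
$$
Q_\tau\ge\frac12\int_{I_*}\int_{B_R(y)}\phi\,\lambda^2w^2\,dxdt-1\ge cT\ell^dR^{-d}-1=cT^H-1\quad\text{on }F\cap\Omega_N.
$$
By It\^o's formula, $X^{1/2}e^{Q/8}$ is a positive local martingale up to time $\tau$. Hence $\bE_*e^{Q_\tau/8}\le\sqrt2$, and $\bP_*(F\cap\Omega_N)$ is negligible.

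Since $\bP_*(\Omega_N)>0$, the number $x_*$ is polynomially bounded. Since $|g|\le2\lambda S$, so is $\bE_*X_\tau^2$. Thus $\bE_*[X_\tau1_{\Omega_N^c}]$ is negligible, and optional stopping gives
$$
x_*=\bE_*X_\tau\le x_*/2+CS\,\bP_*(E_y)+\text{a negligible term}.
$$
This proves \eqref{reach}.

On $E_y\cap\Omega_N$, Lemma \ref{regular}(b) provides a cylinder in $I_*\times B_{2R}(y)$, of duration $T^{-3/\eta}\ell^\gamma$ and radius $T^{-3/\eta}\ell$, on which $S/8\le|w|\le S/2$. We have $\lambda^2S^2\ell^{\gamma+d}=1$ on $I_*$. So \eqref{average} with $\phi=1$ gives
$$
\int_{I_*}\int_{B_{2R}(y)}g^2\,dxdt\ge cT^{-3(d+1)/\eta}\quad\text{on }E_y\cap\Omega_N.
$$
Take $\bE_*$, use \eqref{reach}, and integrate over those $y\in B$ with $|X_{t_*}^y|\ge1$. By \eqref{masseq},
$$
CR^d\,\bE_*\int_{I_*}\int_{B_{c_0}(x_0)}g^2\,dxdt\ge cT^{-3(d+1)/\eta}S^{-1}NT^{-d}.
$$
Since $R^dS\le T$, the choice of $\delta$ proves the lemma.
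\end{proof}

\begin{proof}[Proof of Proposition \ref{period}(ii)]
Let $|x-x_0|\le c_0$. We first prove
\begin{equation}\label{one}
\bP\big(|w(1,x)|\le N^{1/3}\big)\le N^{-1/20}.
\end{equation}
We work under $\bP_*$, on $\Omega_*$. By the Dambis-Dubins-Schwarz theorem, $w(1,x)=y_*+\beta(V)$, where $y_*$ is $\cF_{t_*}$-measurable, $\beta$ is a Brownian motion, and
$$
V=\int q(y)\,dy,\qquad q(y)=\int_{I_*}p(1,t,x-y)^2g(t,y)^2dt.
$$
Lemmas \ref{kernel}(ii) and \ref{convert} give $\bar V:=\bE_*V\ge N^{9/10}$. Also $0\le q\le CT\ell^{-d}$, by \eqref{lam}.

Apply Corollary \ref{local} to $u$ and $v$ on $I_*$, with $T$ pulses, length scale $T^{1/\gamma}\ell$ and radius $T^3\ell$. The error is at most $N^CC^Te^{-T^2}$. Therefore the covariance of $q(y)$ and $q(y')$ is negligible if $|y-y'|>2T^3\ell$. For the other pairs it is at most $CT\ell^{-d}\bE_*q(y)$. It follows that
$$
\Var_*V\le CT^{3d+1}\bar V,\qquad\bP_*\big(|V-\bar V|>\bar V^{2/3}\big)\le CT^{3d+1}\bar V^{-1/3}\le N^{-1/4}.
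$$
By Doob's inequality and the bound on the Gaussian density,
\begin{gather*}
\bP_*\Big(\sup_{|s-\bar V|\le\bar V^{2/3}}|\beta(s)-\beta(\bar V)|>\bar V^{2/5}\Big)\le C\bar V^{-2/15},\\
\bP_*\big(|y_*+\beta(\bar V)|\le2\bar V^{2/5}\big)\le C\bar V^{-1/10}.
\end{gather*}
Outside these three events, $|w(1,x)|>\bar V^{2/5}>N^{1/3}$. Since $\bP(\Omega_*^c)\le C/N$, we obtain \eqref{one}.

Now apply Corollary \ref{local} on $[0,1]$, with at most $2T$ pulses, length scale $1$ and the disjoint balls $B_{T^2}(x_i)$. It gives independent random variables $Y_i$ such that $\|w(1,x_i)-Y_i\|_2$ is negligible. Up to negligible terms, the probability in (ii) is at most $\prod_i\bP(|Y_i|\le N^{1/4}+1)$, and by \eqref{one} each factor is at most $N^{-1/20}$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

We may assume $H<b\le1$. Since $K$ does not depend on $M$, we can fix an integer $M\ge\gamma$ with
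\begin{equation}\label{M}
(M+1+2K\gamma)H\le Mb.
\end{equation}
Put $\Lambda=e\,C_0\,2^{2Kd+k(M+1)}$.

For (i) and (ii), the $j$th \emph{block} is $[2^{-j},2^{1-j})$. For (iii) it is $[1-2^{1-j},1-2^{-j})$. Here $j\ge1$. In the $j$th block we set $N=2^j$, and we divide the block into $N^M$ \emph{periods} of length $r^\gamma=N^{-M-1}$. For (i) and (ii), number all periods from right to left and give the $n$th one the \emph{amplitude} $a=\Lambda^{-n}$. For (iii), number them from left to right and put $a=\Lambda^n$. In both cases the amplitude is multiplied by $\Lambda$ from one period to the next in time, and
\begin{equation}\label{loga}
|\log a|\ge(N/2)^M\qquad(j\ge2).
\end{equation}

We rescale a period $[t_0,t_0+r^\gamma)$ as in \eqref{scaling}. This produces a torus of side $L=1/r\in[N,N^M]$. On the period define
$$
\bar\lambda(t)=r^{-\gamma H}\lambda\big((t-t_0)/r^\gamma\big),
$$
with $\lambda$ from Section \ref{sec4}. By \eqref{lam} and \eqref{M},
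\begin{equation}\label{barlam}
\bar\lambda\le N^{Mb}\le C|\log a|^b.
\end{equation}
Only the blocks with $j\ge j_0$ are used, where $j_0$ is large. Elsewhere we put $\bar\lambda=0$. Call a pair of solutions \emph{regular} at the start of a period if their rescaled values at that time have $C^k$ norms at most $U$. Call it \emph{separated} if $\sup_x|u-v|\ge a$ at that time.

A block contains too many periods for a union bound based on \eqref{one}. The following lemma takes its place.

\begin{lemma}\label{block}
Let $u,v$ solve \eqref{main} with $f=0$ and the same noise on a block. Suppose that Assumption \ref{asS}(ii),(iii) holds in each rescaled period, and that the pair is regular and separated at the start of the block. Then, with conditional probability at least $1-CN^{-1/40}$, it is regular and separated at the start of the following block, and $|u|,|v|\le aS^2$ in every period of the given block.
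\end{lemma}

\begin{proof}
At a change of block, $U$ changes by a factor of at most $2^{2Kd}$, and $r$ by a factor of at most $2^{M+1}$. By Proposition \ref{period}(i) and the choice of $\Lambda$, regularity and the bound $aS^2$ persist through all $N^M$ periods, outside an event of negligible probability.

In the rescaled space variable, choose measurably a point $x_0$ where $|u-v|\ge a$ at the start of the block. Put $G=T^3$ and consider the \emph{sites} $x_0+(ic_0,0,\dots,0)$, $0\le i<G$. A site is \emph{good} at the start of a period if $|u-v|$ there is at least the amplitude of that period. A site \emph{fails} in a period if the pair is regular at its start, the site or one of its neighbors is good at its start, and the site is not good at the start of the next period.

Call a collection of pairs (period, site) \emph{sparse} if any two of its sites in the same period are more than $2T^2$ apart. We have $\Lambda\le N^{1/4}$. By Proposition \ref{period}(ii) and successive conditioning, a given sparse collection of $n_0=40(M+1)$ pairs consists entirely of failures with probability at most $2^{n_0}N^{-n_0/20}$. At most $N^MG^{2n_0}\le N^{M+n_0/40}$ such collections lie within $G$ consecutive periods. So, with probability $1-O(1/N)$, none of them consists entirely of failures. Taking a maximal sparse set of failures, we see that then any $G$ consecutive periods contain at most
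$$
n_0(4T^2/c_0+1)<G/2
$$
failures. Moreover, with probability at least $1-2G^2N^{-1/20}\ge1-2N^{-1/40}$, the first $G$ periods contain no failure.

Assume that all these events occur. Let $b_n$ be the number of sites which are not good at the start of the $n$th period of the block, counted forward in time. Let $f_n$ be the number of failures in that period. If $0<b_n<G$, some site which is not good has a good neighbor. Hence
$$
b_{n+1}\le(b_n-1)^++f_n\qquad\text{whenever }b_n<G.
$$
Since $b_1<G$, the sequence reaches $0$ during the first $G$ periods. After each visit to $0$ it stays below $G/2$ for the next $G$ periods. It also returns to $0$ within them, unless the block ends first, since otherwise it would be at most $G/2-(G-1)<0$. So a good site is always present.
\end{proof}

The probabilities $C2^{-j/40}$ are summable over the blocks. It remains to define the three coefficients. In each formula, $a$ and $S$ belong to the period in question. By \eqref{loga}, any fixed power of $N$ times $e^{-|\log a|/2}$ is less than $e^{-N}$ once $j_0$ is large.

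\begin{proof}[Proof of (iii)]
Put
$$
\sigma(t,z)=\bar\lambda(t)\min\{(|z|-\sqrt a)^+,aS\}.
$$
This vanishes for $|z|\le\sqrt a$, so \eqref{barlam} implies $(G_b)$. It is globally Lipschitz in $z$ on each compact subinterval of $[0,1)$. The rescaled coefficient is $\lambda\min\{(|z|-a^{-1/2})^+,S\}$. For $z'=0$, the integrand in \eqref{defect} is at most $2\lambda^2Sa^{-1/2}$ if $|z|\le S$, and at most $\lambda^2|z|^3/S$ otherwise. So Assumption \ref{asS}(ii),(iii) holds with $v\equiv0$.

Let $a_0$ be the first amplitude of block $j_0$, and take $u(0)=a_0$. The solution stays constant until that block begins, so $(u,0)$ is then regular and separated. By Lemma \ref{block}, with probability at least $1-C2^{-j_0/40}\ge1-\varepsilon$ it is separated at the start of every later block. On this event $u$ is unbounded as $t\uparrow1$. Finally, replace $u$ by $u/a_0$ and $\sigma$ by $a_0^{-1}\sigma(t,a_0z)$.
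\end{proof}

\begin{proof}[Proof of (ii)]
Put $\sigma(t,z)=\bar\lambda(t)\min\{|z|,aS\}$. Since $aS\le\sqrt a$ and $\rho_b$ is increasing, \eqref{barlam} gives
\begin{equation}\label{modulus}
\bar\lambda\min\{s,aS\}\le C\rho_b(\min\{s,\sqrt a\})\le C\rho_b(s),\qquad s\ge0.
\end{equation}
Thus $\sigma$ is bounded and satisfies $(U_b)$, and $\sup_z|\sigma(t,z)|\to0$ as $t\downarrow0$. Assumption \ref{asS}(ii),(iii) holds with $v\equiv0$, as above.

For $i>j_0$, let $a_i$ be the amplitude of the period starting at time $2^{-i}$. Let $u^i$ solve the equation with the Lipschitz coefficient $\sigma_i=1_{t\ge2^{-i}}\sigma$ and initial value $a_i$, and put $v^i=0$. The pair is regular and separated at time $2^{-i}$. Lemma \ref{block} gives
\begin{equation}\label{sep}
\bP\Big(\sup_x|u^i-v^i|(2^{-j},x)\ge a_j\Big)\ge1-C2^{-j/40},\qquad j_0<j<i.
\end{equation}

The coefficients are uniformly bounded. By Lemma \ref{kernel}(iii) and Kolmogorov's criterion, the laws of $(u^i,v^i,W)$ are tight for locally uniform convergence, where $W$ is viewed as a sequence of Brownian motions. Also $a_i\to0$, $\sigma_i\to\sigma$ uniformly, and $\sigma$ is continuous in $z$. By the usual passage to the limit in stochastic integrals, any weak limit $(u,v,W)$ consists of two solutions with zero initial data, driven by $W$, which is a white noise in the filtration generated by the triple. The event in \eqref{sep} is closed, so \eqref{sep} holds for $(u,v)$. By the Borel-Cantelli lemma, almost surely $u(2^{-j})\ne v(2^{-j})$ for all large $j$. Here $v=0$, and (ii) follows.
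\end{proof}

\begin{proof}[Proof of (i)]
The drift keeps the solution very close to $t$, so the value of the solution can serve as a clock. Let $[t',t'')$ be an active interval of some period, written in the original time variable, and let $\bar\lambda$ be the value of $\bar\lambda(t)$ on it. For $y\in[t',t'']$ put
$$
\sigma(y)=\bar\lambda\,\dist\Big(y,\ 2aS\bZ\cup\big(\bR\setminus(t'+\sqrt a,\,t''-\sqrt a)\big)\Big).
$$
Put $\sigma=0$ outside all these intervals. Each piece is $\bar\lambda$-Lipschitz, takes values in $[0,\bar\lambda aS]$ and vanishes at its endpoints. So \eqref{modulus} shows that $\sigma$ satisfies $(U_b)$.

For $t$ in a period of amplitude $a$, define
$$
\tilde\sigma(t,z)=\sigma\big(t+\max\{-\sqrt a,\min\{z,\sqrt a\}\}\big).
$$
We check Assumption \ref{asS}(ii),(iii) for its rescaled version. Each piece of $\sigma$ vanishes within $\sqrt a$ of its endpoints. This margin is wider in the next period, and $\sigma$ vanishes on the second half of the preceding period. Hence $\tilde\sigma(t,\cdot)$ involves only the piece whose interval contains $t$, if there is one. This proves part (ii) of the assumption.

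Let $t\in[t',t'')$ and $|z|,|z'|\le S^2$, so that $a|z|,a|z'|<\sqrt a$. Then
$$
|\tilde\sigma(t,az)-\tilde\sigma(t,az')|=\bar\lambda a|z-z'|
$$
unless $t$ is within $4\sqrt a$ of $t'$ or $t''$, or a point of $aS\bZ$ lies between $t+az$ and $t+az'$. In a time interval of length $h$, these exceptional times have measure at most $h|z-z'|/S+C\sqrt a$. After rescaling we obtain \eqref{defect}, with an error of at most $C\sqrt a\,r^{-\gamma}\lambda^2S^4\le e^{-N}$.

Now let $u^i,v^i$ solve the equation in (i) with the Lipschitz coefficient $\sigma_i(y)=\sigma(y)1_{y\ge2^{-i}}$ and the initial values $a_i$ and $0$. Until time $2^{-i}$ they equal $t+a_i$ and $t$. From that time on, let $\tilde u,\tilde v$ solve \eqref{main} with $f=0$, coefficient $\tilde\sigma$ and starting values $a_i$ and $0$. By uniqueness for Lipschitz equations, $u^i=t+\tilde u$ and $v^i=t+\tilde v$ as long as $|\tilde u|$ and $|\tilde v|$ stay below $\sqrt a$.

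Apply Lemma \ref{block} to $(\tilde u,\tilde v)$ in the blocks between $2^{-i}$ and $2^{-j}$. With probability at least $1-C2^{-j/40}$, this pair is separated at time $2^{-j}$ and is bounded by $aS^2<\sqrt a$ until then. Hence \eqref{sep} holds for $(u^i,v^i)$. The limit argument in the proof of (ii) now gives the two required solutions. This completes the proof of Theorem \ref{thm1}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec6}

A constant $\lambda\ge1$ agrees on $[0,t)$ with a sum of $\lceil t\lambda^{1/H}\rceil$ pulses. In this case Lemma \ref{gron}(i) gives
\begin{equation}\label{const}
\psi(t)\le C\psi_0\exp(Ct\lambda^{1/H}).
\end{equation}

Assume $(U_H)$, and let $u,v$ be solutions with the same data and noise. The coefficients grow at most linearly, so the usual stopping argument shows that the second moments are bounded on bounded time intervals. For $\epsilon\in(0,1)$ put $\lambda=\log^H(e+1/\epsilon)$. Then $\rho_H(s)\le\lambda(s+\epsilon)$ for all $s\ge0$. By \eqref{weight} with $\chi=1$, the function $\psi(t)=\epsilon^2+\sup_x\bE|u-v|^2(t,x)$ satisfies
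$$
\psi(t)\le\epsilon^2+C\lambda^2\int_0^t(t-s)^{2H-1}\psi(s)\,ds,\qquad t\le1,
$$
where the integral also absorbs the drift. By \eqref{const}, $\psi(t)\le C\epsilon^2(e+1/\epsilon)^{Ct}$. Letting $\epsilon\downarrow0$ gives $u=v$ on an interval whose length depends only on the constants. Repeating the argument proves pathwise uniqueness.

Assume $(G_H)$. Let $u_R$ be the solution obtained by truncating the second argument of $\sigma$ to $[-R,R]$. It agrees with $u$ until its supremum norm reaches $R$. The truncated coefficient is bounded by $C\lambda(1+|z|)$, where $\lambda=\log^H(e+R)$. Fix $r>2(d+1)/H$. Apply \eqref{const} to $\psi(t)=1+\sup_x\|u_R(t,x)\|_r^2$, and then use Lemma \ref{kernel}(iii) and Kolmogorov's criterion. For $t_1\le1$ we get
$$
\Big\|\sup_{t\le t_1,\,x}|u_R(t,x)|\Big\|_r\le C\lambda\big(1+\sup|u(0)|\big)(e+R)^{Ct_1}.
$$
Choose $t_1$ with $Ct_1\le1/2$. The probability that $|u_R|$ reaches $R$ by time $t_1$ then tends to zero as $R\to\infty$. Since $t_1$ does not depend on the initial data, conditioning at the times $t_1,2t_1,\dots$ shows that the solution never explodes. \qed

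\end{document}
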